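\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Estimating a Shared Quantum State:\\
information bounds for local operations\\
and classical communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of copies needed to estimate a mixed quantum state to
high precision when a fixed number of parties share it, each has unlimited
quantum memory, and only classical communication is allowed. Let $D$ be the
total dimension and $d$ the largest local dimension. For trace-norm error
$\eps$ below a constant times $\sqrt{d/D}$, the answer is of order
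$D^3/(d\eps^2)$. The lower bound holds for every separable measurement. It is
attained with one-way communication and a memory at just one party. The proof
combines the van Trees inequality with a new upper bound on Fisher information,
in the manner of \citet{gill08}. The difficulty disappears at distillable
states: there, in every smooth model, local operations and classical
communication attain the Holevo bound.
\end{abstract}

\section{Introduction}

This paper is about estimating a quantum state whose parts are held in different
laboratories. There are $N$ copies of a state $\rho$ of $m\ge2$ systems, with
dimensions $2\le d_1\le\dots\le d_m=d$ and total dimension $D=d_1\cdots d_m$.
Party $i$ holds the $i$th system of every copy. It may store all of these and
process them jointly. The parties may exchange classical messages for any number
of rounds, but cannot send quantum systems. These are the rules of local
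operations and classical communication (LOCC). How much accuracy do they cost?

Most work on restricted measurements divides the data in the other direction,
between copies. To reach trace-norm error $\eps$, an unrestricted measurement
needs of order $D^2/\eps^2$ copies \citep{haah17,ow16}. Measuring one copy at a
time needs of order $D^3/\eps^2$ \citep{chen23}; the corresponding information
inequality is due to \citet{gillmassar00}. For batches of $k$ copies the order
is $D^2\eps^{-2}\max(1,D/\sqrt k)$ \citep{cll24,psw25,keskin26}, and
\citet{nayak26} have determined the dependence on rank. These results assume
that no quantum memory survives from one batch to the next. They do not
constrain our parties, who can keep coherence across all the copies.

Less is known about the division between laboratories. \citet{matsumoto07}
showed that LOCC is asymptotically as good as an unrestricted measurement for
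entangled \emph{pure} states of two parties, and can be worse for product
states. \citet{zhou20} showed that LOCC attains the one-parameter quantum
Cram\'er--Rao bound for pure states and certain states of rank two.
\citet{acharya25} treat tomography by single-qubit measurements without memory.
Lower bounds that allow local memories are known for other tasks, such as inner
product estimation \citep{anshu22} and product testing \citep{harrow23}. For
tomography of mixed states by parties with memories, we know of no earlier lower
bound above the unrestricted $D^2/\eps^2$. Nor do we know of a general condition
under which such parties attain the Holevo bound.

Our main result is that, for fixed $m$ and $\eps$ at most a small constant times
$\sqrt{d/D}$, the number of copies necessary and sufficient is
\begin{equation}\label{main}
N~\asymp~\frac{D^3}{d\,\eps^2}.
\end{equation}
Thus memory and interaction together save only a factor $d$ on the single-copy
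rate, and the largest party can obtain that saving by itself. For two parties of
dimension $d$ the rate is $d^5/\eps^2$, between the unrestricted $d^4/\eps^2$
and the single-copy $d^6/\eps^2$.

The states responsible for (\ref{main}) are the separable ones. Let
$\lambda(\rho)$ be the largest weight of the maximally mixed state that can be
removed from $\rho$ while leaving it separable, with $\lambda=0$ for entangled
states. We show that the Bayes risk for squared Hilbert--Schmidt loss satisfies
\begin{equation}\label{bayes}
\liminf_{N\to\infty}NR^{(N)}(\pi)~\ge~\frac{D^2}{2\cdot22^m\,d}\;\E_\pi\lambda .
\end{equation}
In the opposite direction, near a distillable state LOCC attains the Holevo
bound, for every smooth model and every quadratic loss. This extends Matsumoto's
conclusion, at leading order, to mixed states and to any number of parties.

The method for the lower bounds comes from \citet{gill08}. One finds an
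inequality that is linear in the Fisher information and holds for every
admissible measurement. One then chooses the weight in the van Trees inequality
so that exactly this linear expression appears in its denominator.
\citet{nayak26} use the van Trees inequality for measurements on batches, and
we borrow their passage from squared loss to trace norm. What has to be supplied
here is the inequality itself:
\begin{equation}\label{dual}
\lambda(\rho)\,\tr I^{(N)}(\rho)~\le~22^m\,d\,D^2N .
\end{equation}
It cannot be obtained by adding up information over copies, since the
measurement acts on all of them at once. We deduce it from a property of the
matrix of swap expectations between the $N$ systems held by one party.

Some questions remain open. We do not prove (\ref{main}) for larger $\eps$,
where the states in our prior become entangled. Neither theorem determines the
local risk at entangled states that are not distillable. The constants are not
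optimized, so the lower bounds are informative only when $D/d$ is large compared
with a constant depending on $m$.

Section~\ref{s:setup} collects the background. Section~\ref{s:bound} proves
(\ref{main})--(\ref{dual}), Section~\ref{s:distil} treats distillable states,
and Section~\ref{s:examples} gives three examples. The matrix inequality behind
(\ref{dual}) is proved in the appendix.

\section{Quantum statistics: the shared i.i.d.\ case}\label{s:setup}

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\op$ for the trace,
Hilbert--Schmidt and operator norms, and $\one$ for an identity matrix.

\paragraph{States and measurements.}
A matrix is \emph{separable} if it is a sum of products
$A_1\otimes\dots\otimes A_m$ with every $A_i\ge0$. The factors always refer to
the \emph{parties}. On $N$ copies, $A_i$ acts on
$(\mathbb C^{d_i})^{\otimes N}$ and may be entangled between copies. Separable
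matrices form a closed convex cone.

A measurement on $N$ copies is a positive operator valued measure $M$. It is
called separable if every $M(B)$ is separable. All LOCC protocols, and their
limits, give separable measurements. The class is preserved by repetition on
fresh copies, by classical processing of outcomes, and by filling some of the
inputs with a fixed separable state.

Let $\mu(B)=D^{-N}\tr M(B)$, the law of the outcome when $\rho=\one/D$. Taking
the density of $M$ with respect to $\mu$ gives the following.

\begin{fact}\label{f:density}
A separable measurement has the form $M(dx)=D^N\omega_x\,\mu(dx)$, where
$\omega_x$ is a separable state for almost every $x$ and
$\int\omega_x\,\mu(dx)=\one/D^N$.
\end{fact}

\noindent\emph{Example}: the \emph{full model} is
$\rho(\theta)=\one/D+\sum_{\alpha=1}^p\theta_\alpha B_\alpha$. Here $p=D^2-1$
and the $B_\alpha$ are a Hilbert--Schmidt orthonormal basis of the traceless
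Hermitian matrices. Euclidean distance between parameters equals
Hilbert--Schmidt distance between states, and we identify $\theta$ with
$\rho(\theta)$.\hfill$\qed$

\paragraph{Separable states near the centre.}
For Hermitian $X$ on one copy, let $h(X)$ be the maximum of
$|\langle\psi|X|\psi\rangle|$ over product unit vectors $\psi$. The next lemma
uses an expansion in product projections, as in \citet{braunstein99}.

\begin{lemma}\label{l:sep}
If $h(\Delta)\le2^{1-m}d/D$, then $\one+\Delta$ is separable.
\end{lemma}

\begin{proof}
Let $\Pi$ be a uniformly random rank-one projection on $\mathbb C^q$ and put
$Q=(q+1)\Pi-\one$. Then $\tr Q=1$ and $\|Q\|_1=2q-1$. From
$\E[\Pi\tr(\Pi X)]=(X+\one\tr X)/(q(q+1))$ we get $X=q\,\E[\Pi\tr(QX)]$. Apply
this independently to the first $m-1$ parties:
\[
\one+\Delta=\frac Dd\;\E\bigl[\Pi_1\otimes\dots\otimes\Pi_{m-1}\otimes(\one+\Delta')\bigr],
\]
where $\Delta'$ is the partial trace of
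$(Q_1\otimes\dots\otimes Q_{m-1}\otimes\one)\Delta$ over those parties.
Diagonalizing each $Q_i$ shows that
$\|\Delta'\|_\op\le h(\Delta)\prod_{i<m}(2d_i-1)\le1$. Hence
$\one+\Delta'\ge0$.
\end{proof}

In particular $\one/D$ is an interior point of the set of separable states. Let
$g$ be the gauge function of that convex set, centred at $\one/D$, and define
$\lambda(\rho)=\max\{0,1-g(\rho-\one/D)\}$.

\begin{fact}\label{f:lambda}
The function $\lambda$ is Lipschitz. If $\lambda=\lambda(\rho)>0$, then
$\rho=\lambda\one/D+(1-\lambda)\rho'$ for a separable state $\rho'$, and
$\lambda$ is the largest weight for which this is possible.
\end{fact}

\paragraph{The van Trees and Holevo bounds.}
Let $I^{(N)}(\theta)$ be the Fisher information matrix of the whole outcome. For
a weight matrix $G\ge0$, the risk of an estimator is
$R^{(N)}(\theta)=\E_\theta(\widehat\theta-\theta)^\top G(\widehat\theta-\theta)$,
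and $R^{(N)}(\pi)$ is its average over a prior $\pi$. In the full model we take
$G=\one$. Call $\pi$ \emph{regular} if $\pi=f^2$, where $f$ is Lipschitz and has
compact support in the interior of the state space.

\begin{fact}[\citealp{gilllevit95}, Theorem 1]\label{f:vt}
For a regular prior and a Lipschitz function $w$, every estimator in the full
model satisfies
\begin{equation}\label{vt}
R^{(N)}(\pi)~\ge~
\frac{(p\,\E_\pi w)^2}
{\E_\pi\bigl[w^2\tr I^{(N)}\bigr]+\int|f\nabla w+2w\nabla f|^2\,d\theta}.
\end{equation}
\end{fact}

Indeed, if $\ell_\theta(x)$ is the likelihood, integration by parts gives
$\iint(\widehat\theta-\theta)\cdot\nabla(w\pi\ell)\,d\theta\,d\mu=p\,\E_\pi w$.
The Cauchy--Schwarz inequality then gives (\ref{vt}), because the score has mean
zero.

For a general smooth model with $p$ parameters, the bound of \citet{holevo82} is
\begin{equation}\label{holevo}
\mathcal C_G(\theta)=\inf\{\tr GW:\ W\ge Z(X)\},\qquad
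Z(X)_{jk}=\tr\rho(\theta)X_jX_k .
\end{equation}
The infimum is over real symmetric $W$ and Hermitian $X_1,\dots,X_p$ with
$\tr(\partial_i\rho(\theta)\,X_j)=\delta_{ij}$. For arbitrary measurements,
\citet[Theorem 1]{gill08} shows that
$\liminf NR^{(N)}(\pi)\ge\E_\pi\mathcal C_G$. There $G$ is positive definite,
and the prior is smooth, vanishes on the boundary of its compact support, and
satisfies a finite-information condition. We use this result only to interpret
Theorem~\ref{t:distil}.

\section{An information bound for separable measurements}\label{s:bound}

Throughout this section the model is the full one. We prove the following
theorem.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] Inequality (\ref{bayes}) holds for every regular prior and every
sequence of separable measurements and estimators.
\item[(b)] Let $0<\eps\le c^m\sqrt{d/D}$. Suppose that a separable measurement
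on $N$ copies yields $\widehat\rho$ with
$\Pr(\|\widehat\rho-\rho\|_1\le\eps)\ge2/3$ for every separable $\rho$. Then
$N\ge c^mD^3/(d\eps^2)$.
\item[(c)] There is a one-way LOCC protocol, in which only party $m$ has a
quantum memory, such that for every $\rho$ and $N$
\[
\E\|\widehat\rho-\rho\|_2^2~\le~3\cdot4^m\,\frac{D^2}{dN}.
\]
For every $\eps>0$ it has trace-norm error at most $\eps$ with probability at
least $2/3$ once $N\ge9\cdot4^mD^3/(d\eps^2)$.
\end{enumerate}
\end{theorem}

To use (\ref{vt}) we need an upper bound on $\tr I^{(N)}$. At $\rho=\one/D$,
arbitrary measurements satisfy $\tr I^{(N)}\le D(D^2-1)N$. Measurements on one
copy at a time satisfy $\tr I^{(N)}\le D(D-1)N$ \citep{gillmassar00}. Our bound
lies between these. It rests on the following proposition, in which $\omega_t$
is the marginal of $\omega$ on copy $t$ and $F_{st}$ exchanges copies $s$ and
$t$.

\begin{proposition}\label{p:var}
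Every separable state $\omega$ on $N$ copies satisfies
\begin{equation}\label{var}
\Bigl\|\sum_{t=1}^N\omega_t\Bigr\|_2^2~\le~\sum_{s\ne t}\tr(\omega F_{st})+22^m\,d\,N .
\end{equation}
\end{proposition}

The proof is in the appendix. Inequality (\ref{var}) is a lower bound on the
total variance of the collective observables $\sum_tB_\alpha^{(t)}$. In this it
resembles the spin squeezing inequalities of \citet{vitagliano11}, which concern
separability between the copies instead.

\begin{theorem}\label{t:dual}
Every separable measurement on $N$ copies satisfies (\ref{dual}), for every
$\rho$ in the interior of the state space.
\end{theorem}

\begin{proof}
First let $\rho=\one/D$. By Fact~\ref{f:density} the likelihood is
$D^N\tr(\omega_x\rho(\theta)^{\otimes N})$. Its score at $\theta=0$ has
components $D\sum_t\tr(B_\alpha\omega_{x,t})$. Summing their squares and using
(\ref{var}),
\begin{align*}
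\tr I^{(N)}
&=D^2\int\Bigl(\Bigl\|\sum_t\omega_{x,t}\Bigr\|_2^2-\frac{N^2}D\Bigr)\mu(dx)\\
&\le D^2\Bigl(\frac{N(N-1)}D+22^mdN-\frac{N^2}D\Bigr)~\le~22^mdD^2N .
\end{align*}
Here we used that $\omega_x$ averages to the maximally mixed state, in which
$F_{st}$ has expectation $1/D$.

Now let $\lambda=\lambda(\rho)>0$; otherwise there is nothing to prove. By
Fact~\ref{f:lambda}, for small $\delta\in\mathbb R^p$,
\[
\rho+\delta\cdot B=\lambda\Bigl(\frac\one D+\frac{\delta\cdot B}\lambda\Bigr)+(1-\lambda)\rho' .
\]
So each copy is in the first of these two states with probability $\lambda$, and
is otherwise in the fixed separable state $\rho'$. Let $S$ be the random set of
copies of the first kind. Its law does not depend on $\delta$, and revealing it
cannot decrease the Fisher information. Given $S$, we have a separable
measurement on $|S|$ copies of $\one/D+\delta\cdot B/\lambda$. The first part
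therefore gives $\tr I^{(N)}\le\lambda^{-2}22^mdD^2\,\E|S|$, and
$\E|S|=\lambda N$.
\end{proof}

\paragraph{The asymptotic bound.}
The form of (\ref{dual}) tells us to take $w=\lambda$ in (\ref{vt}). The first
term of the denominator is then at most $22^mdD^2N\,\E_\pi\lambda$. The second
is finite and does not depend on $N$. Hence
\[
\liminf_{N\to\infty}NR^{(N)}(\pi)\ge\frac{p^2\,\E_\pi\lambda}{22^mdD^2}.
\]
Since $p^2\ge D^4/2$, this proves part (a).

\paragraph{The bound for finite $N$.}
For part (b) we need a prior that is widely spread but stays where
$\lambda\ge1/2$. Let $\Xi=\xi\cdot B$, with $\xi$ standard Gaussian in
$\mathbb R^p$. We claim that
\begin{equation}\label{nets}
\E\,h(\Xi)\le7m\sqrt d,\qquad \E\|\Xi\|_\op\le7\sqrt D .
\end{equation}
Choose a $1/(4m)$-net of the unit sphere of each $\mathbb C^{d_i}$, with at most
$(1+8m)^{2d}$ points. Moving one factor of a product vector to its nearest net
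point changes the corresponding projection by at most $1/(2m)$ in trace norm. It
therefore changes $\langle\psi|\Xi|\psi\rangle$ by at most $h(\Xi)/(2m)$. So
$h(\Xi)$ is at most twice the maximum of $|\langle\psi|\Xi|\psi\rangle|$ over
the product net. Each $\langle\psi|\Xi|\psi\rangle$ is a centred Gaussian of
variance at most $1$, whence
\[
\E\,h(\Xi)\le2\sqrt{2\ln2+4md\ln(1+8m)}\le7m\sqrt d .
\]
The same argument with a single party of dimension $D$ gives the second bound.

Define the norm
\[
\nu(\xi)=\max\Bigl\{\frac{h(\Xi)}{7m\sqrt d},\ \frac{\|\Xi\|_\op}{7\sqrt D}\Bigr\}.
\]
It is $1$-Lipschitz, and $\Pr(\nu\le4)\ge1/2$ by (\ref{nets}) and Markov's
inequality. Put $\chi=\min\{1,\max\{0,5-\nu\}\}$. Give $\xi$ the density
proportional to $\chi^2$ times the Gaussian density, and let $\pi=f^2$ be the
law of
\[
\theta=b\,\xi,\qquad b=7000\,\eps\,D^{-3/2}.
\]
The normalizing constant is at least $1/2$, and $|\nabla\chi|\le1$. With
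expectation under the Gaussian law, and using $p\ge15$,
\begin{equation}\label{priorinfo}
\int|2\nabla f|^2\,d\theta\le\frac2{b^2}\,\E|2\nabla\chi-\chi\xi|^2
\le\frac{4p+16}{b^2}\le\frac{6p}{b^2}.
\end{equation}

Let $\mathcal K=\{\one/D+b\,\Xi:\nu(\xi)\le5\}$, the support of $\pi$. For $c$
small enough, the hypothesis on $\eps$ gives $b\le\sqrt d/(35m2^mD^2)$.
Lemma~\ref{l:sep} then shows that $\one+2Db\,\Xi$ is separable whenever
$\nu(\xi)\le5$. Thus $\lambda\ge1/2$ on $\mathcal K$, and $\pi$ is regular. Also,
any two points of $\mathcal K$ differ by at most $70b\sqrt D$ in operator norm.

Run the given procedure $210$ times. Output a point of $\mathcal K$ that lies
within trace-norm distance $\eps$ of more than half of the estimates, or $\one/D$
if there is none. By Hoeffding's inequality the true state is such a point,
except with probability $e^{-210/18}<10^{-5}$. When it is, the output is within
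$2\eps$ of the truth. Since $\|X\|_2^2\le\|X\|_1\|X\|_\op$ and
$\|X\|_2^2\le D\|X\|_\op^2$, the new procedure has Bayes risk at most
\begin{equation}\label{upperrisk}
140\,\eps b\sqrt D+10^{-5}\cdot4900\,b^2D^2=0.069\,b^2D^2 .
\end{equation}
On the other hand, (\ref{vt}) with $w=1$, Theorem~\ref{t:dual} and
(\ref{priorinfo}) show that this risk is at least
\[
\frac{p^2}{420\cdot22^mdD^2N+6p/b^2}.
\]
If the first term of the denominator were at most the second, the risk would be
at least $pb^2/12\ge0.078\,b^2D^2$, contradicting (\ref{upperrisk}). Therefore
\[
N>\frac{p}{70\cdot22^mdD^2b^2},
\]
which proves part (b) after decreasing $c$ if necessary.

\paragraph{A matching protocol.}
We use two published results. First, in dimension $q$ a power of two there are
$q+1$ mutually unbiased bases \citep{wootters89}. Their projections satisfy
$\sum_u\Pi_u\tr(\Pi_uX)=X+\one\tr X$. Second, from $n$ copies of a
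$d$-dimensional state $\sigma$, a joint measurement yields $\widehat\sigma$ with
$\E\|\widehat\sigma-\sigma\|_2^2\le4d/n$ \citep{ow16}.

For $Q_u=(q+1)\Pi_u-\one$, the first result gives
\begin{equation}\label{frame}
X=\sum_uQ_u\frac{\tr(\Pi_uX)}{q+1},\qquad
\sum_u|\tr(Q_uX)|^2\le(q+1)^2\|X\|_2^2 .
\end{equation}
To see the inequality, split $X$ into its traceless and scalar parts. These
contribute separately, with factors $(q+1)^2$ and $q+1$.

Each party $i<m$ embeds its system in a dimension $q_i<2d_i$ that is a power of
two. It measures every copy with $\{\Pi_u/(q_i+1)\}$ and sends the outcomes to
party $m$. Now let $u$ denote the joint outcome on one copy, $a_u$ its
probability, $\sigma_u$ the conditional state of party $m$, and $Q_u$ the tensor
product of the local matrices. By (\ref{frame}),
$\rho=\sum_uQ_u\otimes a_u\sigma_u$.

Party $m$ sorts its systems by outcome and estimates each $\sigma_u$ by a joint
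measurement on the corresponding group. Let $\widehat a_u$ be the observed
frequencies and put $\widehat\rho=\sum_uQ_u\otimes\widehat a_u\widehat\sigma_u$.
Empty groups contribute zero. Conditioning on the outcomes,
\[
\E\|\widehat a_u\widehat\sigma_u-a_u\sigma_u\|_2^2
\le2\,\E\Bigl[\widehat a_u\frac{4d}N\Bigr]+2\operatorname{Var}\widehat a_u
\le\frac{9d\,a_u}N .
\]
By the inequality in (\ref{frame}), the map
$(X_u)\mapsto\sum_uQ_u\otimes X_u$ has Hilbert--Schmidt operator norm at most
$\prod_{i<m}(q_i+1)\le2^{m-1}D/d$. Hence
$\E\|\widehat\rho-\rho\|_2^2\le9\cdot4^{m-1}D^2/(dN)$. Compressing
$\widehat\rho$ to the original space does not increase the error. Finally,
$\|X\|_1^2\le D\|X\|_2^2$ and Markov's inequality give the trace-norm statement.
This completes the proof of Theorem~\ref{t:main}.\hfill$\qed$

\section{Distillable states}\label{s:distil}

The factor $\lambda$ in (\ref{bayes}) vanishes at entangled states. We now show
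that at distillable states there is in fact no loss at all. Call $\rho$
\emph{distillable} if, for each $i\ge2$, LOCC can convert finitely many copies
into a pair of qubits held by parties $1$ and $i$ with singlet fidelity above
$0.99$. Every entangled state of two qubits is distillable \citep{horodecki97}.

\begin{theorem}\label{t:distil}
Let $\rho(\theta)$ be a smooth model on an open subset of $\mathbb R^p$, and let
$G\ge0$. Suppose that $\rho(\theta_0)$ is distillable and that
$\mathcal C_G(\theta_0)$ is finite. For every $\eta>0$ there are a neighbourhood
$O$ of $\theta_0$ and a sequence of LOCC procedures with
\[
\limsup_{N\to\infty}\ \sup_{\theta\in O}NR^{(N)}(\theta)~\le~\mathcal C_G(\theta_0)+\eta .
\]
\end{theorem}

The idea is that an optimal measurement can be built from very weak
interactions, and these need very little entanglement. A small fraction of the
copies can then supply it. Attaining the Holevo bound through the central limit
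theorem is familiar \citep{hayashi08,yamagata13}. The low entanglement cost of
weak gates is due to \citet{cirac01}, and we use a gate of the kind studied by
\citet{groisman05}.

\begin{proof}
\emph{Step 1: a measurement built from weak gates.}
Write $\rho=\rho(\theta_0)$. Choose $X$ and $W$ in (\ref{holevo}) with
$\tr GW<\mathcal C_G(\theta_0)+\eta/4$. Subtracting means decreases $Z(X)$, so
we may assume $\tr\rho X_j=0$. Party $1$ adjoins to each copy an ancilla in a
fixed state $e_0$. Take vectors $b_j\perp e_0$ with Gram matrix $W-Z(X)$, and add
$b_je_0^*+e_0b_j^*$ to $X_j$. We now have
\begin{equation}\label{realZ}
\tr\rho X_j=0,\qquad \tr\rho X_jX_k=W_{jk},\qquad
\tr(\partial_i\rho\,X_j)=\delta_{ij}.
\end{equation}
In particular all commutators $[X_j,X_k]$ have mean zero.

Hermitian involutions span the Hermitian matrices. So $X_j=\sum_ax_{ja}S_a$,
with real coefficients and with each $S_a$ a tensor product of local Hermitian
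involutions. Put
\[
u_j(\tau)=\prod_ae^{i\tau x_{ja}S_a}=\exp\bigl(i\tau X_j+i\tau^2Y_j+O(\tau^3)\bigr),
\]
where $Y_j$ is Hermitian.

Fix $\tau>0$ and a block of $n$ copies. In a \emph{test of type $j$}, party $1$
prepares a qubit in $(|0\rangle+|1\rangle)/\sqrt2$. Controlled by that qubit,
one of $U_\pm=u_j(\pm\tau/\sqrt n)^{\otimes n}$ is applied to the block. The
qubit is then measured so that the Kraus operators are
$\frac12(U_++iyU_-)$, $y=\pm1$. Perform $r$ tests of each type on the block, in
a fixed order. Let $T_j$ be the sum of the outcomes of type $j$, divided by
$2\tau r$.

The probability of any string of outcomes is a finite linear combination of
terms $(\tr\rho(\theta)v_n)^n$, with coefficients that do not depend on $n$. Each
$v_n$ is a product containing, for every $j$, $r$ factors
$u_j(\pm\tau/\sqrt n)$ and $r$ adjoints of such factors. Therefore
\[
v_n=\one+\frac{i\,s\cdot X}{\sqrt n}-\frac{(s\cdot X)^2}{2n}+\frac Vn+O(n^{-3/2}).
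\]
Here $s_j$ is the signed total of the coefficients $\pm\tau$ of type $j$, and
$V$ is a combination of commutators $[X_j,X_k]$. The terms $Y_j$ cancel between
the factors and the adjoints. By (\ref{realZ}), at $\theta_0$,
\[
(\tr\rho v_n)^n\to e^{-s^\top Ws/2},\qquad
n^{-1/2}\partial_k(\tr\rho v_n)^n\to is_k\,e^{-s^\top Ws/2}.
\]
These limits are the value and derivative at $z=0$ of $\E e^{is\cdot\Lambda}$,
for $\Lambda\sim N(z,W)$. So the outcome probabilities, and $n^{-1/2}$ times
their derivatives, converge to those of the classical experiment obtained by
replacing $U_\pm$ with $e^{\pm i\tau\Lambda_j}$. In that experiment the outcomes
are independent given $\Lambda$, and those of type $j$ have mean
$\sin2\tau\Lambda_j$. Consequently, at $z=0$,
\[
\frac{\partial\,\E T_j}{\partial z_k}=\delta_{jk}\,\E\cos2\tau\Lambda_j,\qquad
\operatorname{Cov}T=\operatorname{Cov}\Bigl(\frac{\sin2\tau\Lambda_j}{2\tau}\Bigr)_{j}
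+O\Bigl(\frac1{\tau^2r}\Bigr).
\]
These approach $\delta_{jk}$ and $W$ when we first take $\tau$ small and then $r$
large.

Let $\varphi(\theta)=\E_\theta T$ in the actual experiment. We can thus fix
$\tau$ and $r$ so that, for all large $n$, $\varphi'(\theta_0)$ is invertible and
\begin{equation}\label{block}
n\tr\bigl[G\,\varphi'^{-1}(\operatorname{Cov}T)(\varphi'^{-1})^\top\bigr]
<\mathcal C_G(\theta_0)+\eta/2
\end{equation}
at $\theta_0$. For fixed $n$, (\ref{block}) persists on a neighbourhood of
$\theta_0$.

Average $T$ over $k$ independent blocks. Apply to the average a smooth, compactly
supported function that equals $\varphi^{-1}$ near $\varphi(\theta_0)$. This
defines a bounded estimator. Since $T$ is bounded, Taylor's theorem shows that
$nk$ times its risk converges to the left side of (\ref{block}) as $k\to\infty$,
uniformly near $\theta_0$.

\emph{Step 2: the entanglement required.}
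The only nonlocal operations in Step 1 are gates $e^{i\alpha S}$, where
$S=S_1\otimes\dots\otimes S_m$ is a product of local involutions. The factor
$S_1$ includes the Pauli $Z$ of the control qubit, and by changing its sign we
may take $\alpha\ge0$. On at most $N$ copies there are at most $c_1N$ gates,
with $c_1$ independent of $n$. All have $\tan\alpha\le\delta$, where
$\delta=O(n^{-1/2})$.

For one gate, suppose that the parties share the $m$-qubit state
\[
\cos\beta\,|0\cdots0\rangle+\sin\beta\,|1\cdots1\rangle,\qquad \tan^2\beta=\tan\alpha .
\]
Each party applies its $S_i$ controlled by its own qubit. Parties $2,\dots,m$
measure their qubits in the basis $|0\rangle\pm|1\rangle$, and party $1$ corrects
the resulting sign. An input $\psi$ has now become
$\cos\beta|0\rangle\psi+\sin\beta|1\rangle S\psi$. Party $1$ measures its qubit
using the bras
\[
\cos\beta\langle0|+i\sin\beta\langle1|,\qquad \sin\beta\langle0|-i\cos\beta\langle1| .
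\]
The first outcome applies $\cos^2\beta+i\sin^2\beta\,S$, a multiple of
$e^{i\alpha S}$. The second applies $e^{-i\pi S/4}$. It has probability
$2\sin^2\beta\cos^2\beta\le2\delta$, whatever the input. When it occurs, the
other parties teleport their shares of that copy to party $1$, who corrects the
gate and teleports them back. Except with probability exponentially small in
$N$, this happens at most $4\delta c_1N$ times.

Party $1$ prepares all the $m$-qubit states at the start. Since
$\sin^2\beta\le\delta$, the share of each other party lies, up to exponentially
small error, in the span of the strings with at most $2\delta c_1N$ ones. That
span fits into $c_1NH_2(2\delta)+1$ qubits, where $H_2$ is binary entropy, and
these qubits are teleported. Altogether, party $1$ needs at most $\kappa_nN$
singlets with each other party for large $N$, where $\kappa_n\to0$ as
$n\to\infty$.

\emph{Step 3: obtaining the singlets.}
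By continuity, the LOCC maps in the definition of distillability give fidelity
above $0.99$ throughout a neighbourhood of $\theta_0$. After twirling, $\ell$
such pairs are singlets with independent Pauli errors. Except with exponentially
small probability, at most $0.02\ell$ of them are in error. There are at most
$2^{\ell/5}$ such error patterns.

The hashing protocol of \citet{bennett96} sacrifices $j$ pairs to learn $j$
random parities of the pattern. It identifies a pattern from a known set of size
$L$ with failure probability at most $L2^{-j}$. Taking $j=\lceil\ell/2\rceil$
yields singlets at a fixed positive rate per copy. The error is exponentially
small, and the protocol does not require knowledge of $\theta$.

Now fix $n$ so large that (\ref{block}) holds and that the singlets of Step 2
can be distilled from a fraction $\gamma$ of the copies, where
\[
\frac{\mathcal C_G(\theta_0)+\eta/2}{1-\gamma}\le\mathcal C_G(\theta_0)+\eta .
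\]
Apply Step 1 to the remaining copies, and output $\theta_0$ if the supply of
singlets runs out. The law of the estimator differs from the ideal one by an
exponentially small amount in total variation. As the estimator is bounded, its
risk changes by $o(1/N)$, uniformly near $\theta_0$.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Two laboratories ($m=2$)}

For $d_1\le d_2$ and $\eps\le c^2/\sqrt{d_1}$, Theorem~\ref{t:main} gives
\[
N\asymp d_1^3d_2^2/\eps^2 .
\]
A quantum channel between the laboratories would reduce this by a factor of
order $d_1$. Taking away the larger party's memory as well as the smaller one's
would increase it by at least a factor of order $d_2$. The smaller party's
memory, two-way communication and separable operations outside LOCC are together
worth at most a constant factor.

The restriction on $\eps$ enters only through the separability of the prior.
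For equal dimensions, random states at distance much larger than $d^{-1/2}$ from
$\one/D$ are typically entangled \citep{aubrun14}. A proof for larger $\eps$ with
a prior of this kind would therefore have to show that their entanglement cannot
be exploited.

\subsection{Isotropic states ($m=2$, $D=d^2$)}

Let $\rho_v=(1-v)\one/D+v\Phi$, where $\Phi$ is a maximally entangled pure state
and $0\le v<1$. This state is separable for $v\le1/(d+1)$ and distillable for
larger $v$ \citep{horodecki99}. Consider the full model near $\rho_v$.

Below the threshold, $\lambda(\rho_v)=1-(d+1)v$. Let the prior in (\ref{bayes})
concentrate near $\rho_v$. It follows that, on every neighbourhood of $\rho_v$,
any sequence of LOCC procedures has
\[
\liminf_{N\to\infty}\ \sup_\theta NR^{(N)}(\theta)\ge\bigl(1-(d+1)v\bigr)\frac{d^3}{968}.
\]
Above the threshold, take $X_\alpha=B_\alpha$ and $W=Z+\overline Z$ in
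(\ref{holevo}). Since $\sum_\alpha B_\alpha^2=(D-1/D)\one$, this gives
$\mathcal C_{\one}<2d^2$. By Theorem~\ref{t:distil}, LOCC then achieves
$\limsup_N\sup_\theta NR^{(N)}(\theta)\le2d^2$ on a small neighbourhood.

The states with $v=1/(2d+2)$ and $v=2/(d+1)$ are only $O(1/d)$ apart in trace
norm. Their local asymptotic risks under LOCC nevertheless differ by a factor of
order at least $d$, and the entangled state is the easier one to estimate.

\subsection{One qubit per laboratory ($m=n$, $D=2^n$)}

Here the factor $c^m$ makes a direct use of Theorem~\ref{t:main} wasteful.
Instead, merge the parties into $\lceil\sqrt n\rceil$ groups of at most
$\lceil\sqrt n\rceil$ qubits each. This only enlarges the class of separable
measurements. Part (b) then gives, for an absolute constant $C$,
\[
N\ge\frac{8^n\,2^{-C\sqrt n}}{\eps^2}\qquad\text{whenever }\eps\le2^{-n/2-C\sqrt n}.
\]
Unrestricted measurements need of order $4^n/\eps^2$ copies. Single-qubit
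measurements without memory achieve $10^n/\eps^2$ \citep{acharya25}. So local
memories cannot bring the base of the exponential below $8$. Whether they can
bring it below $10$ is open.

\section*{Appendix: proof of the variance inequality}

We prove Proposition~\ref{p:var}. The first step concerns a single party, of
dimension $q\ge2$, whose $N$ systems are in an arbitrary joint state. Write
$\langle\cdot\rangle$ for expectation in that state and $\sigma_t$ for its
marginals. Define real symmetric $N\times N$ matrices by
\[
\Gamma_{st}=\tr\sigma_s\sigma_t,\qquad
K_{st}=\langle F_{st}\rangle\ \ (s\ne t),\qquad K_{ss}=0 .
\]
The matrix $\Gamma$ is a Gram matrix with diagonal entries at most $1$.

\begin{lemma}\label{l:split}
We can write $K=\Gamma+P+Q$, where $P\ge0$ and, for every $s$,
\[
P_{ss}\le9,\qquad \|Q\|_\op\le3q,\qquad \sum_tQ_{st}^2\le45q .
\]
\end{lemma}

The point is that these bounds do not grow with $N$, however entangled the
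systems are.

\begin{proof}
Put $C=K-\Gamma$. Let $E^t_{ij}$ be the matrix unit $|i\rangle\langle j|$ acting
on system $t$. Then $\sum_{ij}E^s_{ji}E^t_{ij}$ equals $F_{st}$ for $s\ne t$, and
equals $q\one$ for $s=t$. For $x\in\mathbb R^N$ define
\[
Y_{ij}=\sum_tx_t\bigl(E^t_{ij}-\langle E^t_{ij}\rangle\bigr),
\]
so that $Y_{ij}^*=Y_{ji}$. Expanding the squares,
\begin{equation}\label{cov}
\sum_{ij}\langle Y_{ij}^*Y_{ij}\rangle=x^\top(C+q\one)x .
\end{equation}
Hence $C\ge-q\one$. The matrix $A=C+(2q+1)\one$ therefore satisfies
$A\ge(q+1)\one$.

Fix $s$, and suppose first that $x_s=0$. Then the $Y_{ij}$ commute with all
operators on system $s$. The operator $T=\sum_{ij}E^s_{ji}Y_{ij}$ is Hermitian,
and $\langle T\rangle=(Cx)_s$. Its square is
\[
T^2=\sum_{ijk}E^s_{jk}\,Y_{ij}Y_{ki}.
\]
We reverse the order of the last two factors. From
$[E_{ij},E_{ki}]=\delta_{jk}E_{ii}-E_{kj}$ we obtain
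$\sum_i[Y_{ij},Y_{ki}]=\sum_tx_t^2(\delta_{jk}\one-qE^t_{kj})$, and so
\begin{equation}\label{square}
T^2=\sum_i\sum_{jk}Y_{ik}^*\,E^s_{jk}\,Y_{ij}+\sum_tx_t^2(\one-qF_{st}).
\end{equation}
The block matrix with entry $E^s_{jk}$ in position $(k,j)$ is the swap of system
$s$ with an auxiliary copy of $\mathbb C^q$. It has norm $1$. The first term of
(\ref{square}) is therefore at most $\sum_{ij}Y_{ij}^*Y_{ij}$. The second is at
most $(q+1)|x|^2\one$. Using (\ref{cov}),
\begin{equation}\label{row}
(Cx)_s^2\le\langle T^2\rangle\le x^\top Ax\qquad\text{if }x_s=0 .
\end{equation}

For general $x$, write $\|x\|_A=(x^\top Ax)^{1/2}$ and apply (\ref{row}) to
$x-x_se_s$. We have $|C_{ss}|\le1$, $A_{ss}\le2q+1$ and
$|x_s|\le\|x\|_A/\sqrt{q+1}$. Thus
\[
|(Cx)_s|\le\|x\|_A+|x_s|\bigl(\sqrt{2q+1}+1\bigr)
\le\Bigl(1+\sqrt2+\frac1{\sqrt3}\Bigr)\|x\|_A\le3\|x\|_A .
\]
Maximizing over $x$ gives $(CA^{-1}C)_{ss}\le9$.

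Now set $P=CA^{-1}C$ and $Q=C-P=(2q+1)CA^{-1}$. Each eigenvalue $\gamma$ of $C$
is at least $-q$, so $|\gamma/(\gamma+2q+1)|\le1$. This gives
$\|Q\|_\op\le2q+1\le3q$. Finally, as $C$ and $A$ commute,
\[
Q^2=(2q+1)^2C^2A^{-2}\le\frac{(2q+1)^2}{q+1}\,P\le5qP .
\]
The diagonal entries of this inequality give the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:var}]
The left side of (\ref{var}) is convex in $\omega$ and the right side is affine.
It is therefore enough to treat a state that is a product over the parties.
Apply Lemma~\ref{l:split} to each factor, marking the matrices of party $i$ with
a superscript. Both the marginals and the swaps factorize over parties, so
\[
\Bigl\|\sum_t\omega_t\Bigr\|_2^2=\sum_{s,t}\prod_i\Gamma^i_{st},\qquad
\sum_{s\ne t}\tr(\omega F_{st})=\sum_{s,t}\prod_iK^i_{st}.
\]
Put $L^i=\Gamma^i+P^i$. This matrix is non-negative definite with diagonal at
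most $10$, so its entries are at most $10$ in absolute value. The entries of
$Q^i=K^i-L^i$ are then at most $11$ in absolute value. Expand
$\sum_{s,t}\prod_i(L^i_{st}+Q^i_{st})$ into $2^m$ terms.

The term with no factor $Q$ is at least $\sum_{s,t}\prod_i\Gamma^i_{st}$. Indeed,
on expanding $L^i=\Gamma^i+P^i$, every other summand is the sum of the entries of
an entrywise product of non-negative definite matrices. Such a product is
non-negative definite by Schur's theorem.

A term with exactly one factor $Q^i$ equals $\tr(Q^iL')$, where $L'$ is the
entrywise product of the remaining $L^j$. Since $L'\ge0$ and
$\tr L'\le10^{m-1}N$, this term is at most $3d\cdot10^{m-1}N$ in absolute value.

In a term with two or more factors $Q$, apply the Cauchy--Schwarz inequality to
two of them and bound the other factors entrywise. The term is at most
$45dN\cdot11^{m-2}$ in absolute value.

Each term containing a $Q$ is thus at least $-11^mdN$, and there are fewer than
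$2^m$ of them. This proves (\ref{var}).
\end{proof}

\end{document}
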